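\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\SL}{SL}

\title{\bfseries Intersections of strata\\ in the cone of Hilbert nullforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popov's algorithm decides from the weights and roots which Hesselink strata of a null-cone are nonempty. We give a rule that computes from the same data the dimension of the intersection of a stratum with the closure of another, and of the intersection of two closures. It also decides whether a stratum meets the intersection of two closures. The rule holds for every module of a connected reductive group in every characteristic. Its range is optimal: with two closures the dimension of the intersection with a stratum can depend on the characteristic, and with three closures so can its emptiness. We also show that the closure order of the strata is NP-hard to decide.
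\end{abstract}

\section*{1. Introduction}

The ground field $k$ is algebraically closed, of arbitrary characteristic.

Let $G$ be a connected reductive group acting linearly on a finite-dimensional space $V$. The common zeros of the homogeneous invariants of positive degree form the \emph{null-cone} $\cN_{G,V}$. Hesselink \cite{He} divided it into finitely many irreducible locally closed \emph{strata}, according to the one-parameter subgroups that contract a vector fastest. The strata other than $\{0\}$ are the nonempty members of a family of sets $\cH[l]$ indexed by dominant rational weights. In characteristic zero, Popov \cite[Theorem 2]{Po} found a rule that decides from the weights of $V$ and the roots of $G$ whether $\cH[l]$ is empty. This gives the list of strata and their dimensions.

That list does not say how the strata fit together. The closure of one stratum may contain a second, miss it, or cut out a proper part of it. De Graaf, Vinberg and Yakimova \cite{GVY} compute the closure order for $\theta$-representations. De Graaf \cite[\S5]{dG} extends their method to other modules, under hypotheses which include that the strata are orbits. Both use the matrices of the action in characteristic zero. Feh\'er and Patakfalvi \cite{FP} detect the closure order of orbits by equivariant classes, under a positivity condition on the stabilizers. For modules defined over $\mathbb Z$, Clarke and Premet \cite{CP} showed that the list of strata does not depend on the characteristic. The closures of the strata of such modules are studied by reduction modulo $p$ in the recent preprint \cite{HS}, and for these modules we claim no priority concerning the behaviour of the closure order under reduction.

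In this paper we treat arbitrary modules, with no assumption on the orbits. For strata $\cH,\cH',\cH''$, our rule (Theorem \ref{rule}) determines from the weights and roots
\begin{itemize}
\item the dimension of $\cH\cap\overline{\cH'}$, including whether it is empty;
\item the dimension of $\overline{\cH'}\cap\overline{\cH''}$;
\item whether $\cH\cap\overline{\cH'}\cap\overline{\cH''}$ is empty.
\end{itemize}
The closure order is the case of codimension zero in the first item. We also obtain the number of connected components of $\cH\cap\overline{\cH'}$.

A rule valid in all characteristics cannot go further. For the intersection of a stratum with $s$ closures of strata, the table shows what the weights and roots determine. The column $s=0$ is Popov's problem.
\begin{center}
\begin{tabular}{l|cccc}
 & $s=0$ & $s=1$ & $s=2$ & $s\geqslant3$\\ \hline
emptiness & yes & yes & yes & no\\
dimension & yes & yes & no & no
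\end{tabular}
\end{center}
The number of irreducible components is not determined even for $s=1$. Each negative statement is proved by a module defined over $\mathbb Z$ that behaves differently in characteristics $0$ and $2$.

The algorithm reflects a segment in the walls of the Weyl chamber. It multiplies together the weights lost along the way and applies a divided difference at each wall. Operators of this kind are known as bases of the homology of Steinberg varieties \cite{Sa}, \cite{We}, and Lemma \ref{basis} is a version of that fact. Divided differences are used for classes of collapsings in \cite{KS}, and our test for $s=0$ is the familiar Schubert calculus form of the Hilbert--Mumford criterion, cf.\ \cite{BS}. We show that the resulting polynomials generate the ideal of all equivariant classes supported on an intersection. We also show that restriction to a stratum loses no information about dimension (Proposition \ref{positive}). The second step borrows from \cite{DH} the idea of removing strictly semistable points by means of a flag variety.

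Section 4 begins with ternary quartics and then proves the negative statements. It also shows that the closure order is NP-hard to decide. Thus our rule, which is exponential in the rank, has no polynomial time replacement unless $\mathrm P=\mathrm{NP}$. We do not settle whether the case $s=0$ is in $\mathrm P$. The last example answers the question of \cite[2.9]{Po} in the negative.

\section*{2. Strata}

{\bf 2.1.} Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. The roots of $B$ are called positive. Let $W$ be the Weyl group and $\ell$ its length function. Fix a rational $W$-invariant positive definite inner product on $E:=\operatorname{Hom}(T,k^\times)\otimes\mathbb Q$, and use it to identify $E$ with its dual. Let $\Delta$ be the set of weights of $V$. For a vector $v$, let $\supp v$ be the set of weights of its nonzero components.

For $x\in E$ put
\[
V[x]:=\bigoplus_{\langle x,\mu\rangle=1}V_\mu,\qquad
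V[x^+]:=\bigoplus_{\langle x,\mu\rangle\geqslant1}V_\mu,\qquad
X[x]:=G\cdot V[x^+].
\]
Let $P[x]$ be the parabolic subgroup whose roots satisfy $\langle x,\alpha\rangle\geqslant0$. Let $L[x]\supset T$ be its Levi subgroup, with Weyl group $W[x]$. Since $V[x^+]$ is $P[x]$-stable, $X[x]$ is closed.

\smallskip
{\bf 2.2.} Let $l\neq0$. Then $\beta:=l/\langle l,l\rangle$ is a rational multiple of a character of $L[l]$. Let $G[l]$ be the identity component of the kernel of this character, and put $\cN[l]:=\cN_{G[l],V[l]}$. Write $v\mapsto v'$ for the $T$-equivariant projection $V[l^+]\to V[l]$, and set
\[
V[l^+]^0:=\{v\in V[l^+]\mid v'\notin\cN[l]\},\qquad \cH[l]:=G\cdot V[l^+]^0 .
\]
As in \cite{Po}, $l$ is called \emph{stratifying} if $\cH[l]\neq\varnothing$.

\begin{thm}\label{strata}
The strata other than $\{0\}$ are, without repetition, the sets $\cH[l]$ with $l$ dominant and stratifying. For such $l$, the set $\cH[l]$ is open and dense in $X[l]$, and the natural morphism $G\times^{P[l]}V[l^+]^0\to\cH[l]$ is proper and bijective.
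\end{thm}

\begin{proof}
This is Hesselink's theorem combined with the Kirwan--Ness criterion. For arbitrary characteristic see \cite{He} and \cite[\S\S2--3]{CP}.
\end{proof}

The weights of $G[l]$ in $V[l]$ are the vectors $\mu-\beta$. Moreover $\langle l,\beta\rangle=1$, so a convex combination of weights of $V[l^+]$ that equals $\beta$ involves only weights of $V[l]$. For $v\in V[l^+]$ the Hilbert--Mumford criterion therefore reads
\begin{equation}\label{HM}
v\in V[l^+]^0\iff \beta\in\conv\supp(hv)\ \text{ for all }h\in L[l].
\end{equation}

For each nonempty set $\Sigma$ of weights of $V[l]$ with $\beta\notin\conv\Sigma$, take the shortest vector $\gamma$ in $\conv\Sigma-\beta$ and form $\gamma/\langle\gamma,\gamma\rangle$. Let $\mathfrak N[l]$ consist of $0$ and those of these vectors that are dominant for $L[l]$. This is a finite set of vectors orthogonal to $l$, and \eqref{HM} gives
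\begin{equation}\label{null}
\cN[l]=\bigcup_{n\in\mathfrak N[l]}L[l]\cdot\bigl(V[l]\cap V[n^+]\bigr).
\end{equation}

\smallskip
{\bf 2.3.} Let $\widehat T:=T\times k^\times$, where the second factor acts on $V$ by scalars, with character $t$. Put $R:=\operatorname{Sym}(E)[t]$. For a $\widehat T$-variety $Y$, let $A(Y)$ be its equivariant Chow group with rational coefficients, a graded $R$-module. We use the following standard facts \cite{EG}, \cite{Br}.

The module $A(Y)$ is generated by the classes of stable irreducible closed subvarieties. For a stable closed $Z\subset Y$, the sequence $A(Z)\to A(Y)\to A(Y\setminus Z)\to0$ is exact. Pullback to a vector bundle is an isomorphism. Pushforward along a proper surjective morphism is surjective, because the coefficients are rational. If $Y$ is paved by cells isomorphic to $\widehat T$-modules, then the classes of their closures generate $A(Y)$.

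If $U\subset V$ is a $T$-stable subspace, then $A(U)=R$. The class of a stable subspace $U'\subset U$ is the product of the weights $\mu+t$ of $U/U'$. The class of a stable irreducible subvariety of codimension $c$ is homogeneous of degree $c$. It is nonzero, since the coefficient of $t^c$ is the degree of the subvariety.

For a stable closed subset $Z\subset U$, define the homogeneous ideal
\[
I(Z,U):=\operatorname{im}\bigl(A(Z)\to A(U)\bigr)\subset R .
\]
Then $I(Z\cup Z',U)=I(Z,U)+I(Z',U)$, and
\begin{equation}\label{lowest}
\codim_UZ\ \text{ is the least degree of a nonzero element of } I(Z,U).
\end{equation}
We agree that the empty set has codimension $\infty$ and that $\min\varnothing=\infty$.

\smallskip
{\bf 2.4.} We need an analogue of \eqref{lowest} for the open set $V[l^+]^0$. This requires proof, since a subvariety of a noncomplete variety may have class zero. Put
\[
K[l]:=I(\cN[l],V[l]).
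\]

\begin{prop}\label{positive}
Let $Z\subset V[l^+]$ be a closed $L[l]$-stable cone. The codimension of $Z\cap V[l^+]^0$ in $V[l^+]$ is the least degree of a homogeneous element of $I(Z,V[l^+])$ that does not lie in $K[l]$.
\end{prop}

\begin{proof}
Write $L=L[l]$, $U=V[l^+]$ and $U^0=V[l^+]^0$, and let $c$ be the codimension in question. As $U\setminus U^0$ is the preimage of $\cN[l]$, we have $K[l]=I(U\setminus U^0,U)$. This is the kernel of $R\to A(U^0)$. The components of $Z$ that miss $U^0$ contribute to $I(Z,U)$ only elements of $K[l]$. The other components contribute only in degrees at least $c$. All components are $L$-stable cones. So it suffices to show that if $Z$ is irreducible and meets $U^0$, then $[Z\cap U^0]\neq0$ in $A(U^0)$.

Embed $L$ in some $\SL_N$ so that $T$ is diagonal, and let $L$ act on the matrix space $\operatorname{Mat}_N$ by left multiplication. The weights $\nu_1,\dots,\nu_N$ of $k^N$ span $E$ and have sum zero. Hence $0$ is an interior point of their convex hull $\Pi$. Choose a rational $\epsilon>0$ such that, for all $\Sigma\subset\Delta$,
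\begin{equation}\label{eps}
\beta\in\conv\Sigma+2\epsilon\Pi\ \Longrightarrow\ \beta\in\conv\Sigma .
\end{equation}
Call a proper subspace of $E$ \emph{special} if it is spanned by some roots, differences of elements of $\Delta$, and differences of the $\nu_i$. There are finitely many special subspaces. So we can choose $\lambda\in E$, regular and dominant for $L$, such that $\pm W[l]\lambda\subset\epsilon\Pi$ and none of the vectors
\begin{equation}\label{generic}
\beta-\mu-\epsilon\nu_i-w\lambda\qquad(\mu\in\Delta,\ 1\leqslant i\leqslant N,\ w\in W[l])
\end{equation}
lies in a special subspace.

Let $F:=\PP(\operatorname{Mat}_N)\times L/(B\cap L)$. Polarize the three factors of $\PP(U)\times F$ by $\mathcal O(1)$, $\mathcal O(\epsilon)$ and $\lambda$. The weight polytope of a point $z=([v],[a],b)$ is
\[
\Pi(z)=\conv\supp v+\epsilon\conv\supp a+\Pi_\lambda(b),
\]
where $\Pi_\lambda(b)$ has its vertices in $W[l]\lambda$ and its edges parallel to roots \cite{GS}. Shift the linearization by $\beta$. By Mumford's criterion, $z$ is semistable (respectively, stable) if and only if $\beta$ lies in $\Pi(hz)$ (respectively, in its interior) for all $h\in L$. The semistable locus $\Omega$ has three properties.

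First, $\Omega\subset\PP(U^0)\times F$, by \eqref{eps} and \eqref{HM}.

Second, $z\in\Omega$ whenever $v\in U^0$ and $a$ is invertible. Indeed, no row of $ha$ vanishes, so $\conv\supp(ha)=\Pi$, and $\epsilon\Pi+\Pi_\lambda(hb)$ contains $0$.

Third, every point of $\Omega$ is stable. Otherwise $\beta$ would lie on a face of some $\Pi(z)$ of dimension less than $\dim E$. The edges of this face span a special subspace, and its vertices have the form $\mu+\epsilon\nu_i+w\lambda$. This contradicts the condition on \eqref{generic}.

Thus $L$ acts properly on $\Omega$, with a projective geometric quotient. By \cite[Theorem 3]{EG}, the rational $L$-equivariant Chow group of $\Omega$ is the rational Chow group of $\Omega/L$. Under this identification, the class of a stable irreducible subvariety is a positive multiple of the class of its image. Subvarieties of a projective variety have nonzero classes. Hence the nonempty subvariety $\Omega\cap(\PP(Z)\times F)$ has a nonzero class.

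This class is the flat pullback of the $L$-equivariant class of $\PP(Z\cap U^0)$ in $\PP(U^0)$, which is therefore nonzero. Rational $L$-equivariant Chow groups embed in the $T$-equivariant ones \cite[Proposition 6]{EG}. Finally, the $T$-equivariant Chow group of $\PP(U^0)$ is $A(U^0)$.
\end{proof}

\section*{3. Algorithm}

It remains to find generators for the ideals of the sets that interest us.

\smallskip
{\bf 3.1.} Let $W$ act on $R$, fixing $t$. For a simple root $\alpha$ put
\[
\partial_\alpha f:=(s_\alpha f-f)/\alpha .
\]
Let $\partial_w$ be the product of these operators along a reduced word for $w$. The left $R$-module $\cD:=\bigoplus_wR\,\partial_w$ is closed under composition; it is the nil-Hecke algebra. Let $R'$ be obtained from $R$ by inverting the roots. Each element of $\cD$ has a unique expression $\sum_{u\in W}g_u\,u$ with $g_u\in R'$, and
\begin{equation}\label{lead}
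\partial_w=\delta_w^{-1}\,w+(\text{terms of smaller length}),\qquad
\delta_w:=\prod_{\alpha>0,\ w^{-1}\alpha<0}\alpha .
\end{equation}

\smallskip
{\bf 3.2.} For $x,y\in E$ put
\[
e(x):=\prod_{\langle x,\mu\rangle<1}(\mu+t)^{\dim V_\mu},\qquad
e(x,y):=\prod_{\langle y,\mu\rangle<1\leqslant\langle x,\mu\rangle}(\mu+t)^{\dim V_\mu}.
\]
These are the classes of $V[x^+]$ in $V$ and of $V[x^+]\cap V[y^+]$ in $V[x^+]$. We have $w\,e(x,y)=e(wx,wy)$. Looking at one weight at a time, we see that
\begin{equation}\label{triangle}
e(x,z)\ \text{ divides }\ e(x,y)\,e(y,z),\ \text{ with equality if } y\in[x,z].
\end{equation}

For dominant $x,y$ and $w\in W$, define an operator $\psi_w(x,y)\in\cD$ by the following procedure.
\begin{itemize}
\item If $w=1$, it is multiplication by $e(x,y)$.
\item If $w\neq1$, move along the segment from $x$ to $wy$. Stop at the first point $x_1$ that is orthogonal to a simple root $\alpha$ with $w^{-1}\alpha<0$. If several such roots are orthogonal to $x_1$, choose one. Put
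\[
\psi_w(x,y):=e(x,x_1)\circ\partial_\alpha\circ\psi_{s_\alpha w}(x_1,y).
\]
\end{itemize}
The point $x_1$ exists because $\langle\alpha,x\rangle\geqslant0\geqslant\langle\alpha,wy\rangle$ for each such $\alpha$. It is dominant because the other simple roots are nonnegative on the whole segment. The procedure ends because $\ell(s_\alpha w)=\ell(w)-1$. Now set
\[
p_w(x,y):=\psi_w(x,y)(1),\qquad p_{u,w}(x,y):=\partial_u\bigl(e(x)\,p_w(x,y)\bigr).
\]
By \eqref{triangle}, the polynomial $p_w(x,y)$ is zero or homogeneous of degree $\deg e(x,wy)-\ell(w)$.

\smallskip
{\bf 3.3.} Let $\cD(x,y)$ be the left $R$-module of those $\sum g_uu\in\cD$ for which $g_u\in e(x,uy)R'$ for all $u$. We say that an element of $\cD(x,y)$ has \emph{type} $w$ if it equals
\[
e(x,wy)\,\delta_w^{-1}\,w+(\text{terms of smaller length}).
\]

\begin{lem}\label{basis}
{\rm(i)} The operator $\psi_w(x,y)$ lies in $\cD(x,y)$ and has type $w$.

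{\rm(ii)} Any family containing one element of each type generates $\cD(x,y)$.
\end{lem}

\begin{proof}
(i) Use induction on $\ell(w)$, the case $w=1$ being clear. Write $s=s_\alpha$ and $\psi_{sw}(x_1,y)=\sum g'_uu$. The coefficients of $\psi_w(x,y)$ are
\[
g_u=e(x,x_1)\,\bigl(s(g'_{su})-g'_u\bigr)/\alpha .
\]
Since $sx_1=x_1$, both $g'_u$ and $s(g'_{su})$ lie in $e(x_1,uy)R'$. By \eqref{triangle}, $g_u\in e(x,uy)R'$. If $\ell(u)\geqslant\ell(w)$, then $g_u=0$ unless $u=w$. Finally, $\delta_w=\alpha\cdot s(\delta_{sw})$ and $x_1\in[x,wy]$, so $g_w=e(x,wy)/\delta_w$.

(ii) Let $D=\sum r_u\partial_u\in\cD(x,y)$, and let $u$ have maximal length among the indices with $r_u\neq0$. By \eqref{lead}, $r_u\in e(x,uy)R'$. No linear form $\mu+t$ is proportional to a root, so $e(x,uy)$ divides $r_u$ in $R$. Subtracting a multiple of the element of type $u$ removes the term $r_u\partial_u$ and otherwise changes only terms of smaller length. Repeat until $D=0$.
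\end{proof}

\smallskip
{\bf 3.4.} The polynomials of Subsection 3.2 have the following meaning.

\begin{prop}\label{ideals}
Let $x$ and $y$ be dominant.

{\rm(i)} The $p_w(x,y)$, $w\in W$, generate $I\bigl(V[x^+]\cap X[y],\,V[x^+]\bigr)$.

{\rm(ii)} The $p_{u,w}(x,y)$, $u,w\in W$, generate $I\bigl(X[x]\cap X[y],\,V\bigr)$.
\end{prop}

\begin{proof}
Let $S_w$ be the closure of $BwB/B$, and let $\tau_u$ be the product of the tangent weights of $G/B$ at $uB$. For $C\in A(G/B)$, with restrictions $C|_u\in R$ to the fixed points, put
\[
D_C:=\sum_{u\in W}\frac{C|_u}{\tau_u}\,u .
\]
By the localization formula, $D_C(1)$ is the pushforward of $C$ to a point. Localization on a Bott--Samelson resolution gives $D_{[S_w]}=\partial_w$; see \cite[\S6]{Br}. The classes $[S_w]$ generate $A(G/B)$, so $D_C\in\cD$ for all $C$.

(i) Put $U=V[x^+]$, $U'=V[y^+]$ and
\[
Y:=\{(gB,v)\in G/B\times U\mid v\in gU'\}.
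\]
The projection $\pi\colon Y\to U$ is proper, with image $U\cap X[y]$. Let $Y_w$ be the part of $Y$ over $BwB/B$. It is a $B$-homogeneous vector bundle with fibre $U\cap wU'$ at $wB$. As a $\widehat T$-variety it is the product of this fibre and the root spaces occurring in $\delta_w$. So the $Y_w$ pave $Y$, and the polynomials $q_w:=\pi_*[\overline{Y_w}]$ generate $I(U\cap X[y],U)$.

Let $C_w$ be the class of $\overline{Y_w}$ in $A(G/B\times U)=A(G/B)$. Then $q_w=D_{C_w}(1)$. The restriction $C_w|_u$ is the pullback of this class to $\{uB\}\times U$. It is supported on $U\cap uU'$, hence divisible by $e(x,uy)$. It vanishes unless $uB\in S_w$. At the point $(wB,0)$ the variety $\overline{Y_w}$ is smooth, and the product of its normal weights is
\[
C_w|_w=e(x,wy)\,\tau_w/\delta_w .
\]
Thus $D_{C_w}$ lies in $\cD(x,y)$ and has type $w$. By Lemma \ref{basis}, the $q_w$ and the $p_w(x,y)$ generate the same ideal, namely $\{D(1)\mid D\in\cD(x,y)\}$.

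(ii) The morphism $G\times^BY\to V$, $[g,z]\mapsto g\pi(z)$, is proper. Its image is $G\cdot(U\cap X[y])=X[x]\cap X[y]$, and its source is paved by the cells $BuB\times^BY_w$. It factors through $G\times^BV\cong G/B\times V$.

Let $C\in A(G/B\times V)$ be the image of $[G\times^B\overline{Y_w}]$. Since $G\times^B\overline{Y_w}$ is locally trivial over $G/B$, we have $C|_{u'}=u'(e(x)q_w)$ for $u'\in W$. For the same reason, the closure of the cell $BuB\times^BY_w$ pushes forward to $C\cdot[S_u]$. By localization, its pushforward to $V$ is $\partial_u(e(x)q_w)$. Hence the ideal in (ii) is $\sum_w\cD\bigl(e(x)q_w\bigr)$. As $\cD$ is a ring containing $R$, part (i) allows us to replace the $q_w$ by the $p_w(x,y)$.
\end{proof}

\smallskip
{\bf 3.5.} The same constructions apply to the group $L[l]$ and its module $V[l]$. They then involve only the roots orthogonal to $l$ and the weights with $\langle l,\mu\rangle=1$. We mark the resulting polynomials with a superscript $l$.

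For $L[l]$ the point $l$ lies on every wall, so $p^l_w(l,n)=\partial_we^l(n)$. By \eqref{null} and Proposition \ref{ideals}(i),
\begin{equation}\label{K}
K[l]=\bigl(\partial_we^l(n)\ \big|\ w\in W[l],\ n\in\mathfrak N[l]\bigr).
\end{equation}
Membership of a homogeneous polynomial in $K[l]$ is therefore a finite system of linear equations over $\mathbb Q$. We can now state the decision rule. Recall that $X[m]=\overline{\cH[m]}$ when $m$ is stratifying.

\begin{thm}\label{rule}
Let $l,m,m'\in E$ be dominant, with $l\neq0$.

{\rm(a)} The element $l$ is stratifying if and only if none of the generators in \eqref{K} is a nonzero constant.

{\rm(b)} If $l$ is stratifying, then
\[
\codim_{\cH[l]}\bigl(\cH[l]\cap X[m]\bigr)=\min\{\deg p_w(l,m)\mid w\in W,\ p_w(l,m)\notin K[l]\}.
\]
In particular, the intersection is empty exactly when all $p_w(l,m)$ lie in $K[l]$.

{\rm(c)} We have
\[
\codim_V\bigl(X[m]\cap X[m']\bigr)=\min\{\deg p_{u,w}(m,m')\mid u,w\in W,\ p_{u,w}(m,m')\neq0\}.
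\]

{\rm(d)} The set $\cH[l]\cap X[m]\cap X[m']$ is nonempty if and only if there are $y\in Wm$ and $y'\in Wm'$, both dominant for $L[l]$, such that
\begin{equation}\label{link}
p^l_{u,w}(y,y')\notin K[l]\quad\text{for some }u,w\in W[l].
\end{equation}
\end{thm}

\begin{proof}
By \eqref{lowest}, $\cN[l]=V[l]$ if and only if $K[l]=R$. This gives (a). Part (c) follows from \eqref{lowest} and Proposition \ref{ideals}(ii).

By Theorem \ref{strata}, $\cH[l]\cap X[m]$ is homeomorphic to $G\times^{P[l]}(V[l^+]^0\cap X[m])$. Its codimension in $\cH[l]$ is thus that of $V[l^+]^0\cap X[m]$ in $V[l^+]$. Apply Proposition \ref{positive} to $Z=V[l^+]\cap X[m]$. The least degree occurring there is attained on any set of homogeneous generators of $I(Z,V[l^+])$. So Proposition \ref{ideals}(i) gives (b).

For (d), note that the projection $v'$ of a vector $v\in V[l^+]$ is its limit under a one-parameter subgroup of $\widehat T$. Hence every closed $G$-stable cone containing $v$ contains $v'$. The set in (d) is therefore nonempty if and only if $V[l]\cap X[m]\cap X[m']\not\subset\cN[l]$. We claim that
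\begin{equation}\label{levi}
V[l]\cap X[m]=\bigcup_yZ_y,\qquad Z_y:=L[l]\cdot\bigl(V[l]\cap V[y^+]\bigr),
\end{equation}
where $y$ runs over the elements of $Wm$ that are dominant for $L[l]$. The right side is clearly contained in the left. By the Bruhat decomposition, $X[m]=\bigcup_yP[l]\cdot V[y^+]$. Suppose that $v=gv_1\in V[l]$, with $g\in P[l]$ and $v_1\in V[y^+]$. Then $v_1\in V[l^+]$ and $v=hv_1'$, where $h$ is the Levi component of $g$. Since $v_1'\in V[l]\cap V[y^+]$, this proves \eqref{levi}.

By Proposition \ref{ideals}(ii) for $L[l]$, the $p^l_{u,w}(y,y')$ generate $I(Z_y\cap Z_{y'},V[l])$. Apply Proposition \ref{positive} to the preimage of $Z_y\cap Z_{y'}$ in $V[l^+]$, which has the same ideal. It shows that \eqref{link} is equivalent to $Z_y\cap Z_{y'}\not\subset\cN[l]$. This gives (d).
\end{proof}

\begin{cor}[closure order]
For dominant stratifying $l$ and $m$, we have $\cH[l]\subset\overline{\cH[m]}$ if and only if some $p_w(l,m)$ is a nonzero constant. Only the $w$ with $\ell(w)=\deg e(l,wm)$ need be examined.
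\end{cor}

This is the case of codimension zero in (b). The maximal closures are, of course, the irreducible components of the null-cone.

\begin{cor}[connected components]
Let $l$ be dominant and stratifying. Form a graph whose vertices are the $L[l]$-dominant $y\in Wm$ that satisfy \eqref{link} with $y'=y$. Join $y$ to $y'$ when \eqref{link} holds. This graph and $\cH[l]\cap X[m]$ have the same number of connected components.
\end{cor}

\begin{proof}
By Theorem \ref{strata} and the connectedness of $G$ and $P[l]$, we may replace $\cH[l]$ by $V[l^+]^0$. The projection retracts $V[l^+]^0\cap X[m]$ onto $(V[l]\cap X[m])\setminus\cN[l]$, and each point is joined to its image by the closure of a one-parameter orbit. By \eqref{levi}, the retract is the union of the irreducible relatively closed sets $Z_y\setminus\cN[l]$, where $y$ runs over the vertices. Two of these sets meet exactly when \eqref{link} holds.
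\end{proof}

\begin{cor}
The data computed in Theorem {\rm\ref{rule}} and the two preceding corollaries depend only on the root datum, the inner product, and the weights with their multiplicities. They depend neither on the characteristic nor on the choice of a module with these weights.
\end{cor}

\section*{4. Examples}

\begin{example}[ternary quartics]
Let $G=\SL_3$ act on quartics in $z_1,z_2,z_3$. View $E$ as the space of triples with sum zero, with the standard inner product. Write $[abc]$ for $\mu+t$, where $\mu$ is the weight of $z_1^az_2^bz_3^c$. For $m=(1,1,-2)$, the variety $X[m]$ consists of the quartics with a triple point.

For $l=(1,-\frac12,-\frac12)$, the space $V[l^+]$ consists of the multiples of $z_1^2$. Let $\alpha=(0,1,-1)$ and $w=s_\alpha$. Then $x_1=l$, and
\[
p_w(l,m)=\partial_\alpha[202]=([220]-[202])/\alpha=2 .
\]
So $\cH[l]\subset X[m]$. The constant counts the two triple points of a general union of a double line and a conic.

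For $l=(\frac52,-\frac12,-2)$, a general element of $V[l^+]$ is a cubic together with an inflectional tangent. The space $V[l]$ is spanned by $z_1^2z_3^2$ and $z_1z_2^3$, and $K[l]=([202],[130])$. We have $p_1(l,m)=[202]$. For $w\neq1$, the point $x_1$ is $m$, $(2,-1,-1)$ or $(\frac14,\frac14,-\frac12)$. The factor $e(l,x_1)$ is then divisible by $[202]$, $[130]$ or $[202]$, respectively. So $\cH[l]\cap X[m]=\varnothing$.
\end{example}

\begin{example}[strata with prescribed intersections]\label{gadget}
The next two examples use the following construction. Let $H=\SL_2^n$, with fundamental weights $\varepsilon_1,\dots,\varepsilon_n$. The \emph{height} of a weight $\sum b_r\varepsilon_r$ is $\sum b_r$. Let $M=\bigoplus M_i$ be a direct sum of $H$-modules. Fix $s\geqslant1$ and integers $h_{ij}$, $0\leqslant j\leqslant s$. Let $M^j$ be the sum, over all $i$, of the weight spaces of $M_i$ of height at least $h_{ij}$.

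Let $C_0,\dots,C_s$ be copies of the direct sum of the $n$ standard modules of $H$, and let $C_j^+\subset C_j$ be the part of height $1$. Put
\[
V=M\oplus C_0\oplus\dots\oplus C_s,\qquad G=H\times S,
\]
where the torus $S$ scales the $M_i$ and the $C_j$ independently, by basis characters $c_i$ and $a_j$. Choose the inner product as follows.
\begin{itemize}
\item The $\varepsilon_r$ are orthogonal to each other and to the characters of $S$, and $\langle\varepsilon_r,\varepsilon_r\rangle=n$.
\item The $a_1,\dots,a_s$ are orthonormal, $\langle a_0,a_j\rangle=3$ for $j\geqslant1$, and $\langle a_0,a_0\rangle=9s+1$.
\item $\langle a_j,c_i\rangle=1+\langle a_j,a_j\rangle-h_{ij}$.
\item The $c_i$ are pairwise orthogonal and $\langle c_i,c_i\rangle=N$, where $N$ is large enough to make the form positive definite.
\end{itemize}

Put $\beta_j=a_j+\frac1n\sum\varepsilon_r$ and $l_j=\beta_j/\langle\beta_j,\beta_j\rangle$. A weight with central character $c$ occurs in $V[l_j^+]$ if and only if its height is at least $1+\langle a_j,a_j-c\rangle$. Hence
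\[
V[l_0^+]=M^0\oplus C_0^+,\qquad V[l_j^+]=M^j\oplus C_0\oplus C_j^+\quad(j\geqslant1).
\]
We have $L[l_j]=T$. By \eqref{HM}, $V[l_j^+]^0$ consists of the vectors whose $n$ coordinates in $C_j^+$ are nonzero. So all $l_j$ are stratifying, and for $j\geqslant1$
\begin{equation}\label{cut}
V[l_0^+]^0=M^0\times(k^\times)^n,\qquad (M\oplus C_0)\cap\overline{\cH[l_j]}=(H\cdot M^j)\times C_0 .
\end{equation}
By Theorem \ref{strata}, the intersection of $\cH[l_0]$ with some of the $\overline{\cH[l_j]}$, $j\geqslant1$, has the same codimension and the same number of irreducible components as the intersection of $M^0$ with the corresponding sets $H\cdot M^j$.

Below, each $M_i$ is a space of multilinear forms on copies of $k^2$. Let $\xi_0=(1,0)$ span the Borel-stable line. The forms vanishing at $(\xi_0,\dots,\xi_0)$ make up all weight spaces but the lowest, so they are defined by a bound on the height.
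\end{example}

\begin{example}[the limits of Theorem \ref{rule}]
Let $Q$ be the module of symmetric bilinear forms on $k^2$. If $q\in Q$ and $q(\xi_0,\xi_0)=0$, put $\xi(q):=(q_{22},-2q_{12})$. The isotropic lines of $q$ are spanned by $\xi_0$ and $\xi(q)$, except that every line is isotropic when $\xi(q)=0$. If $\operatorname{char}k\neq2$, then $q\mapsto\xi(q)$ is a linear isomorphism onto $k^2$. If $\operatorname{char}k=2$, then $\xi(q)=q_{22}\xi_0$.

\smallskip
(i) \emph{One closure: irreducible components.} Take $n=2$ and $s=1$. Let $M$ consist of triples $(q,q',f)$, where $q,q'\in Q$ belong to the two factors of $H$ and $f$ is a bilinear form on $k^2\times k^2$. Define $M^0$ by the vanishing of $q$ and $q'$ at $(\xi_0,\xi_0)$, and $M^1$ by the vanishing of all three forms there. In $M^0$, the set $H\cdot M^1$ is cut out by
\[
f(\xi_0,\xi_0)\,f(\xi(q),\xi_0)\,f(\xi_0,\xi(q'))\,f(\xi(q),\xi(q'))=0 .
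\]
If $\operatorname{char}k\neq2$, the four factors are irreducible and distinct. If $\operatorname{char}k=2$, the equation is equivalent to $q_{22}\,q'_{22}\,f(\xi_0,\xi_0)=0$. So $\cH[l_0]\cap\overline{\cH[l_1]}$ has four irreducible components in the first case and three in the second.

\smallskip
(ii) \emph{Two closures: dimension.} Take $n=1$ and $s=3$. Let $M$ consist of quadruples $(q,f_1,f_2,f_3)$, where $q\in Q$ and the $f_j$ are linear forms. Define $M^0$ by $q(\xi_0,\xi_0)=0$, and $M^j\subset M^0$ by $f_j(\xi_0)=0$. In $M^0$, the set $H\cdot M^j$ is cut out by
\[
f_j(\xi_0)\,f_j(\xi(q))=0 .
\]
The equations for $j=1,2$ are coprime if $\operatorname{char}k\neq2$, and share the factor $q_{22}$ if $\operatorname{char}k=2$. So $\cH[l_0]\cap\overline{\cH[l_1]}\cap\overline{\cH[l_2]}$ has codimension $2$ in $\cH[l_0]$ in the first case and codimension $1$ in the second.

\smallskip
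(iii) \emph{Three closures: emptiness.} Keep the module of (ii) and put $l=\frac1N\sum c_i$. For large $N$ we have $V[l^+]=V[l]=M$. The $G[l]$-invariants on $M$ are spanned by the $\SL_2$-invariants of multidegree $(d,d,d,d)$. One of them is $\det q\cdot\prod_{i<j}\det(f_i,f_j)$, so $l$ is stratifying. By \eqref{cut}, a point of $M$ lies in $\overline{\cH[l_j]}$ if and only if $f_j$ vanishes on an isotropic line of $q$.

If $\operatorname{char}k=2$, take $q$ alternating and nonzero, and the $f_j$ pairwise independent. This point lies in $\cH[l]\cap\overline{\cH[l_1]}\cap\overline{\cH[l_2]}\cap\overline{\cH[l_3]}$.

If $\operatorname{char}k\neq2$, this intersection is empty. Indeed, at any of its points $q\neq0$, so $q$ has at most two isotropic lines. Two of the $f_j$ vanish on the same isotropic line, which we may take to be $k\xi_0$. Then the components of $q$ have height at least $0$, those of two of the $f_j$ have height $1$, and those of the third have height at least $-1$. These bounds have positive sum. Hence all invariants of multidegree $(d,d,d,d)$ with $d>0$ vanish at the point, a contradiction.
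\end{example}

\begin{example}[the closure order is NP-hard]
Consider a Boolean formula in conjunctive normal form with three literals in each clause. Number the occurrences of literals $1,\dots,n$. Say that two occurrences \emph{conflict} if one is the negation of the other. Apply Example \ref{gadget} with $s=1$. Let $M$ contain a space of trilinear forms for each clause and a space of bilinear forms for each conflicting pair, on the corresponding copies of $k^2$.

In $M^0$, let the trilinear forms be arbitrary, and let each bilinear form vanish whenever one of its arguments is $\xi_0$. Define $M^1$ by the vanishing of all forms at $(\xi_0,\dots,\xi_0)$. Then $\cH[l_0]\subset\overline{\cH[l_1]}$ if and only if every system of forms from $M^0$ has a common zero $(\xi_1,\dots,\xi_n)\in(\PP^1)^n$.

Suppose that the formula is satisfiable. Choose one true occurrence in each clause and put $\xi_r=\xi_0$ at all other occurrences. Each trilinear form then gives one linear equation for its chosen $\xi_r$, which we can solve. The bilinear forms vanish because the chosen occurrences do not conflict. Conversely, take a common zero of a general system from $M^0$. The set $\{r\mid\xi_r\neq\xi_0\}$ meets every clause and contains no conflicting pair, so the formula is satisfiable.

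The weights, the roots, the inner product and the stratifying elements $l_0,l_1$ can be written down in polynomial time. Deciding whether $\cH[l_0]\subset\overline{\cH[l_1]}$ is therefore NP-hard, in every characteristic.
\end{example}

\begin{example}[null-cones with finitely many orbits]
Popov \cite[2.9]{Po} asks whether the strata of a null-cone with finitely many orbits can always be made into orbits by a choice of inner product. The exotic nilpotent cone \cite{Ka} of rank two shows that they cannot.

Let $\operatorname{char}k=0$, $G=\operatorname{Sp}_4$ and $V=k^4\oplus\Lambda$, where $\Lambda\subset\bigwedge^2k^4$ is the five-dimensional submodule. If $(v,\omega)$ is a nullform, then $\omega\wedge\omega=0$. So $\omega$ is zero or is a decomposable bivector of a Lagrangian plane. The nonzero such bivectors form one orbit. The stabilizer $\SL_2\ltimes S^2k^2$ of one of them has three orbits on $k^4$: the origin, the rest of the plane, and the complement of the plane. Hence the null-cone has at most five orbits.

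Let $v_1,v_2\in k^4$ be weight vectors spanning a Lagrangian plane, and let $l=\varepsilon/\langle\varepsilon,\varepsilon\rangle$, where $\varepsilon$ is the weight of $v_1$. The points $(v_1,0)$ and $(v_1,v_1\wedge v_2)$ lie in $V[l]$, on which the coefficient of $v_1$ is a $G[l]$-invariant. So both lie in $\cH[l]$, although they are not conjugate. Since $G$ is simple, the inner product is unique up to a factor, which does not affect the strata.
\end{example}

\end{document}
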